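\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[all,cmtip]{xy}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Dcof}{\D_{\mathrm{cof}}}
\newcommand{\Ecof}{\E_{\mathrm{cof}}}
\newcommand{\Sdot}{\mathbf S_\bullet}
\newcommand{\Sn}{\mathbf S_n}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Dirf}{\mathbf{Dir_f}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sub}{sub_2}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hocolim}{hocolim}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
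\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Additivity for left pointed derivators]{A short proof of additivity for the K-theory of left pointed derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coley's additivity theorem for the K-theory of left pointed derivators. A single simplicial homotopy, given by restriction along explicit maps of finite posets, deforms every coherent arrow into one that factors through zero. It follows that source and target induce an equivalence $\K(\D^{[1]})\simeq\K(\D)\times\K(\D)$, and both forms of additivity are formal consequences. The homotopy involves no pushouts and no strictification.
\end{abstract}
\keywords{Derivators, algebraic K-theory, additivity}
\maketitle

\tableofcontents

\section{Introduction}

Algebraic K-theory is built so that the middle term of an exact sequence counts as the sum of the outer terms. For $K_0$ this is the defining relation. For the whole K-theory space it is the additivity theorem, which Quillen proved for exact categories in \cite{Qui73} and Waldhausen for categories with cofibrations and weak equivalences in \cite{Wal85}.

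A derivator retains from a homotopy theory only its homotopy categories of diagrams and the restriction functors between them. Maltsiniotis in \cite{Mal07} and Garkusha in \cite{Gar07} saw that this is enough to define K-theory, and Maltsiniotis conjectured that additivity holds for triangulated derivators. Garkusha treated the derivators of complicial biWaldhausen categories in \cite{Gar05}, and Cisinski and Neeman proved the conjecture in \cite{CisNee08} by the method of regions. Muro and Raptis asked in \cite{MurRap17} whether stability is needed. Coley showed in \cite{Col20} that it is not, by adapting Grayson's proof \cite{Gra11} of the classical theorem. Our purpose is to give a simpler proof of Coley's result.

\medskip
\noindent\textbf{Main Result.} (Theorems~\ref{thm:reduction} and~\ref{thm:main})

\noindent For all left pointed derivators $\D$ and $\E$, both of the following hold.
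\begin{enumerate}
\item Let $\Dcof$ be the derivator of cofiber sequences in $\D$. The morphism
\[
(0,0)^\ast\times(1,1)^\ast\colon\Dcof\longrightarrow\D\times\D
\]
induces a homotopy equivalence on derivator K-theory.
\item Let $\Xi\colon\D\to\Ecof$ be a cofibration morphism with source $S$, target $T$ and quotient $Q$. Then
\[
\K(T)=\K(S\vee Q)=\K(S)+\K(Q)
\]
in the abelian group $[\K(\D),\K(\E)]$ of pointed homotopy classes.
\end{enumerate}
\medskip

The idea is to set cofiber sequences aside and work with arrows. A simplex of $\Sdot\D^{[1]}$ is a coherent arrow $A\to B$ between filtered objects. For monotone maps $f\leq g$ it restricts to an arrow $f^\ast A\to g^\ast B$, so the source and the target can be reindexed separately. After one edgewise subdivision there is room to slide $g$ completely past $f$, and then the arrow factors through zero. A diagram $a\to0\to b$ carries no more information than the pair $(a,b)$. Hence $\K(\D^{[1]})\simeq\K(\D)\times\K(\D)$ by source and target, and a change of basis gives (1) and (2).

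The closest earlier arguments are those of Grayson and Coley. From them we take the use of the edgewise subdivision and the observation that the map from the first half of a subdivided simplex to the second half is zero. The category $\cZ$ of diagrams $a\to0\to b$ also appears in \cite[\S5]{Col20}. The source and target form of additivity is well known. Hebestreit, Lachmann and Steimle prove it for stable $\infty$-categories in \cite{HLS24} by a different method, and they pass to the usual form by rotating cofiber sequences, which requires stability.

The difference from \cite{Gra11} and \cite{Col20} lies in what is deformed. They deform $T$ towards $S\vee Q$ through a family of pushouts, parametrized by a specially constructed cylinder. Pushouts in a derivator are not strictly functorial, so in \cite{Col20} the homotopy is a zig-zag whose two ends are identified by computations with Kan extensions. The homotopy is then applied a second time to obtain (2), and a cofibration morphism into $(\Dcof)_{\mathrm{cof}}$ is constructed to obtain (1). We deform the arrows themselves, which takes only restriction functors and the ordinary cylinder $\Delta^1\times-$, and none of these steps is needed. In a Waldhausen category such a deformation would leave the class of cofibrations. In a left pointed derivator it is harmless, because every coherent arrow extends to a cofiber sequence.

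Sections~\ref{sec:prelim}--\ref{sec:ktheory} fix the definitions and prove three elementary lemmas, and Section~\ref{sec:additivity} contains the proof. We use no result of \cite{Col20} and no earlier additivity theorem.

\section{Preliminaries}\label{sec:prelim}

Let $\Dirf$ be the 2-category of categories whose nerves have finitely many nondegenerate simplices, and let $e$ be the terminal category. A \emph{prederivator} is a strict 2-functor $\D\colon\Dirf\op\to\Cat$, where only the 1-morphisms are reversed and a universe is chosen in which the values are small. We write $u^\ast$ for $\D(u)$, and $X_k=k^\ast X$ for the value of $X\in\D(K)$ at $k\in K$.

A \emph{morphism} of prederivators is a pseudonatural transformation. It is \emph{strict} if it is 2-natural, and an \emph{equivalence} if all its components are equivalences. Two morphisms are \emph{isomorphic} if there is an invertible modification between them. The \emph{shift} of $\D$ by $I$ is $\D^I=\D(I\times-)$, and each functor $u\colon I\to J$ gives a strict morphism $u^\ast\colon\D^J\to\D^I$.

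\begin{defn}
A prederivator $\D$ is a \emph{left derivator} if it satisfies the following axioms.
\begin{enumerate}
\item[(Der1)] $\D$ takes finite coproducts to products, up to equivalence.
\item[(Der2)] A map in $\D(K)$ is invertible if it is invertible at every $k\in K$.
\item[(Der3L)] Every $u^\ast$ has a left adjoint $u_!$.
\item[(Der4L)] For $u\colon J\to K$ and $k\in K$, the canonical map $\pi_!\mathrm{pr}^\ast X\to(u_!X)_k$ is invertible, where $\pi$ and $\mathrm{pr}$ are the projections from the comma category $(u/k)$ to $e$ and to $J$.
\end{enumerate}
A morphism $\Phi$ of left derivators is \emph{cocontinuous} if all the canonical maps $u_!\Phi\to\Phi u_!$ are invertible.
\end{defn}

For a simplicial category $Y$, we write $|Y|$ for the realization of the diagonal of its nerve. A simplicial homotopy $\Delta^1\times Y\to Y'$ realizes to a homotopy. We also use the \emph{realization lemma} \cite[IV.1]{GoeJar99}: a map of bisimplicial sets that is a weak equivalence for each value of one index is a weak equivalence on diagonals.

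\section{Left pointed derivators}

A \emph{sieve} is the inclusion of a full subcategory that contains the source of every arrow whose target it contains. \emph{Cosieves} are defined dually.

\begin{defn}
A left derivator $\D$ is \emph{left pointed} if $\D(e)$ has a zero object and, for each sieve $u$, the functor $u^\ast$ has a right adjoint $u_\ast$ satisfying the dual of Der4L.
\end{defn}

Let $\square=[1]\times[1]$, drawn with the first coordinate horizontal, and let $\ulcorner\subset\square$ be the complement of $(1,1)$. An object of $\D(\square)$ is \emph{cocartesian} if it lies in the essential image of left Kan extension from $\ulcorner$. We need four standard facts about a left pointed derivator $\D$.
\begin{enumerate}
\item[(F1)] Each shift $\D^I$ is left pointed, and the morphisms $u^\ast$ and $u_!$ between shifts are cocontinuous. Each $\D(K)$ has a zero object and finite coproducts $\vee$, and restriction functors preserve them.
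\item[(F2)] If $u$ is fully faithful, so is $u_!$. For a cosieve $u$ the functor $u_!$, and for a sieve $u$ the functor $u_\ast$, is an equivalence onto the diagrams that vanish outside the image of $u$.
\item[(F3)] Cocontinuous morphisms preserve zero objects and cocartesian squares. An object of $\D^I$ is zero, or a square in $\D^I$ is cocartesian, if and only if this holds at every $i\in I$.
\item[(F4)] If an edge leaving $(0,0)$ in a cocartesian square is invertible, so is the opposite edge.
\end{enumerate}
For (F1) and (F2), see \cite[\S\S1--3]{Gro13}, and \cite{Col22} for the one-sided setting. Fact (F3) follows from (F1) and Der2. For (F4), suppose by symmetry that the top edge of $X$ is invertible, and let $j\colon[1]\to\square$ be the left edge. Then $j_!j^\ast X$ is constant in the horizontal direction, and the counit $j_!j^\ast X\to X$ is a map of cocartesian squares that is invertible on $\ulcorner$. So it is invertible at $(1,1)$, where it is the bottom edge of $X$.

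\begin{lemma}\label{lem:zero}
Let $\cZ(K)\subset\D([2]\times K)$ be the full subcategory of those $F$ for which $F_1\in\D(K)$ is zero. Then $(0^\ast,2^\ast)\colon\cZ(K)\to\D(K)\times\D(K)$ is an equivalence.
\end{lemma}

\begin{proof}
Replacing $\D$ by $\D^K$, we may assume $K=e$. The functor $0\colon e\to[2]$ is a sieve and $2\colon e\to[2]$ is a cosieve. By (F1) and (F2), the values of
\[
L(a,b)=0_\ast a\vee2_!b
\]
are naturally isomorphic to $a$, $0$ and $b$. So $L$ lands in $\cZ(e)$ and $(0^\ast,2^\ast)L\cong\id$.

Now let $F\in\cZ(e)$, and define $p\colon[2]\to[2]$ by $p(k)=\min(k,1)$. The diagram $p^\ast F$ vanishes outside $0$, so $p^\ast F\cong0_\ast F_0$ naturally. The inequality $p\leq\id$ therefore gives a natural map $0_\ast F_0\to F$ that is invertible at $0$. The counit $2_!F_2\to F$ is invertible at $2$. Together they give a natural map $L(F_0,F_2)\to F$ that is invertible at $0$ and at $2$. It is also invertible at $1$, where both sides vanish, so it is invertible by Der2.
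\end{proof}

\section{Derivator K-theory}\label{sec:ktheory}

Let $\Ar[n]$ be the poset of pairs $(i,j)$ with $0\leq i\leq j\leq n$, ordered componentwise.

\begin{defn}
For a left pointed derivator $\D$, let $\Sn\D\subset\D(\Ar[n])$ be the full subcategory of those $X$ such that every $X_{(i,i)}$ is zero and, for all $i\leq j\leq k$, the restriction of $X$ to the square
\[
\xymatrix@R=1.2em@C=1.5em{(i,j)\ar[r]\ar[d]&(i,k)\ar[d]\\(j,j)\ar[r]&(j,k)}
\]
is cocartesian. These categories form a simplicial category $\Sdot\D$ under restriction. With $i\Sn\D$ the groupoid of isomorphisms in $\Sn\D$, put
\[
\K(\D)=\Omega|i\Sdot\D|.
\]
The zero objects form a contractible groupoid $i\mathbf S_0\D$, whose realization we collapse to obtain the base point.
\end{defn}

By pasting, the condition on squares says that all rectangles in $X$ are cocartesian, so this is the usual definition. By (F3), for $X\in\D(I\times\Ar[n])$ we have
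\begin{equation}\label{eq:pointwise}
X\in\Sn\D^I\iff X_i\in\Sn\D\text{ for every }i\in I.
\end{equation}

A strict cocontinuous morphism induces a map of simplicial categories. The Main Result also mentions a non-strict morphism, so we include the following known fact; compare \cite[Corollary~10.19]{CisNee08}.

\begin{lemma}\label{lem:functor}
The assignment $\D\mapsto|i\Sdot\D|$ extends from strict to all cocontinuous morphisms, as a functor to the pointed homotopy category. This functor identifies isomorphic morphisms and preserves finite products.
\end{lemma}

\begin{proof}
For a simplicial category $Y$ with Grothendieck construction $\int Y$, there are natural weak equivalences
\[
\textstyle N\!\int Y\longleftarrow\hocolim_{\Delta\op}NY\longrightarrow\diag NY
\]
under $NY_0$, by \cite[Theorem~1.2]{Tho79} and \cite[XII.3.4]{BouKan72}. So we may use $\int i\Sdot\D$ as our model. By (F3), a cocontinuous morphism gives a pseudonatural transformation $i\Sdot\D\to i\Sdot\E$. It therefore gives a functor of Grothendieck constructions over $\Delta\op$, compatibly with composition, and an invertible modification gives a natural isomorphism over $\Delta\op$. These preserve the fibers over $[0]$, so they induce pointed maps and pointed homotopies. Finally, $i\Sdot$ and realization preserve finite products.
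\end{proof}

If $\Phi\Pi\cong\widetilde\Phi$ with $\widetilde\Phi$ strict and $\Pi$ a strict equivalence, the lemma forces $\K(\Phi)=\K(\widetilde\Phi)\K(\Pi)^{-1}$. Thus $\K(\Phi)$ is the class defined by strictification in \cite{Col20}.

Concatenation of loops makes $[\K(\D),\K(\E)]$ a group, which we write additively. Precomposition with any map is a homomorphism, and so is postcomposition with a loop map such as $\K(\Phi)$. The coproduct $\vee\colon\E\times\E\simeq\E^{e\sqcup e}\to\E$ is left Kan extension along $e\sqcup e\to e$, so it is cocontinuous. We put $\Phi\vee\Psi=\vee\circ(\Phi,\Psi)$.

\begin{lemma}\label{lem:sum}
The group $[\K(\D),\K(\E)]$ is abelian, and $\K(\Phi\vee\Psi)=\K(\Phi)+\K(\Psi)$ for all cocontinuous $\Phi,\Psi\colon\D\to\E$.
\end{lemma}

\begin{proof}
This is the Eckmann--Hilton argument. In $[\K(\D),\K(\E)\times\K(\E)]$ we have
\[
(f,g)=(f,0)+(0,g)=(0,g)+(f,0).
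\]
Since $0$ is a unit for $\vee$, applying $\K(\vee)$ gives $\K(\vee)\circ(f,g)=f+g=g+f$.
\end{proof}

\section{Additivity}\label{sec:additivity}

\begin{defn}
Let $\Ecof(K)\subset\E^K(\square)$ be the full subcategory of cocartesian squares that vanish at $(0,1)$. Write $s,t,q\colon\Ecof\to\E$ for evaluation at $(0,0)$, $(1,0)$ and $(1,1)$. A \emph{cofibration morphism} is a cocontinuous morphism $\Xi\colon\D\to\Ecof$, which we do not require to be strict. Its \emph{source}, \emph{target} and \emph{quotient} are $S=s\Xi$, $T=t\Xi$ and $Q=q\Xi$.
\end{defn}

By (F1) and (F3), $\Ecof\subset\E^\square$ is closed under restrictions and left Kan extensions. Applying (F2) to the sieve $[1]\to\ulcorner$ and to $\ulcorner\to\square$ shows that restriction to the top edge is an equivalence $\Ecof\to\E^{[1]}$. So $\Ecof$ is a left pointed derivator, and $s$, $t$ and $q$ are cocontinuous.

We first reduce both forms of additivity to a statement about arrows.

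\begin{theorem}\label{thm:reduction}
Suppose that $(0^\ast,1^\ast)\colon\E^{[1]}\to\E\times\E$ induces a homotopy equivalence on K-theory. Then:
\begin{enumerate}
\item $(s,q)\colon\Ecof\to\E\times\E$ induces a homotopy equivalence on K-theory;
\item $\K(T)=\K(S)+\K(Q)=\K(S\vee Q)$ for every cofibration morphism $\D\to\Ecof$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compose the restriction along $[1]\to e$ and the morphism $1_!\colon\E\to\E^{[1]}$ with a quasi-inverse of $\Ecof\to\E^{[1]}$. This gives cocontinuous morphisms $\lambda,\mu\colon\E\to\Ecof$, which send $a$ to the cofiber sequences of $a\xrightarrow{=}a$ and of $0\to a$. By (F4),
\[
(s,t,q)\lambda\cong(\id,\id,0),\qquad(s,t,q)\mu\cong(0,\id,\id).
\]
Denote morphisms and their classes in K-theory by the same letters, and put
\[
w=\lambda s+\mu(t-s)\in[\K(\Ecof),\K(\Ecof)].
\]
Then $sw=s$ and $tw=t$. By hypothesis $(s,t)$ is a homotopy equivalence, so $w=\id$. Hence $q=qw=t-s$, that is,
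\[
t=s+q.
\]
It follows that $(s,t)$ is $(s,q)$ followed by the self-equivalence $(x,y)\mapsto(x,x+y)$ of $\K(\E)\times\K(\E)$, which proves (1). For (2), precompose $t=s+q$ with $\K(\Xi)$ and apply Lemma~\ref{lem:sum}.
\end{proof}

It remains to verify the hypothesis. Let $[m]\ast[n]\cong[m+1+n]$ be the ordered set consisting of $[m]$ followed by $[n]$. The \emph{edgewise subdivision} of a simplicial category $Y$ is given by $(\sub Y)_n=Y([n]\ast[n])$, with $\theta\colon[m]\to[n]$ acting through $\theta\ast\theta$. Let $\ell,r\colon[n]\to[n]\ast[n]$ be the inclusions of the left and right copies. The next lemma is standard.

\begin{lemma}\label{lem:subdivision}
The map $\ell^\ast\colon\sub Y\to Y$ realizes to a homotopy equivalence.
\end{lemma}

\begin{proof}
It is the diagonal of the bisimplicial map $Y([m]\ast[n])\to Y([m])$, so by the realization lemma we may fix $m$. For monotone $\phi\colon[n]\to[1]$, let $h_\phi$ be the monotone self-map of $[m]\ast[n]$ that sends $\phi^{-1}(0)\subset[n]$ to the last element of $[m]$ and fixes everything else. The functors $h_\phi^\ast$ form a simplicial homotopy in the variable $n$. Now $h_1$ is the identity and $h_0$ is a retraction onto $[m]$. So $Y([m]\ast[\bullet])\to Y([m])$ is a simplicial homotopy equivalence, with constant target.
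\end{proof}

Fix a left pointed derivator $\D$. Put $Y=i\Sdot\D^{[1]}$, and let $Z\subset i\Sdot\D^{[2]}$ be the full simplicial subgroupoid of those $F$ with $F_1$ zero. The map $c\colon[1]\to[2]$ with image $\{0,2\}$ induces $c^\ast\colon Z\to Y$.

\begin{prop}\label{prop:homotopy}
The map $\ell^\ast\colon\sub Y\to Y$ is simplicially homotopic to a map that factors through $c^\ast\colon Z\to Y$.
\end{prop}

\begin{proof}
For monotone maps $f\leq g\colon[m]\to[n]$, define
\[
\langle f,g\rangle\colon[1]\times\Ar[m]\to[1]\times\Ar[n],\qquad
\begin{aligned}(0,i,j)&\mapsto(0,fi,fj),\\(1,i,j)&\mapsto(1,gi,gj).\end{aligned}
\]
This is monotone because $f\leq g$. The source and target of $\langle f,g\rangle^\ast X$ are $f^\ast X_0$ and $g^\ast X_1$, so by \eqref{eq:pointwise} we obtain a functor $\langle f,g\rangle^\ast\colon Y_n\to Y_m$. When $f=g$, it is the simplicial operator $f^\ast$.

For monotone $\phi\colon[n]\to[1]$, let $g_\phi\colon[n]\to[n]\ast[n]$ agree with $\ell$ on $\phi^{-1}(0)$ and with $r$ on $\phi^{-1}(1)$. It is monotone and $\ell\leq g_\phi$, so we may define
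\[
H\colon\Delta^1\times\sub Y\to Y,\qquad H(\phi,X)=\langle\ell,g_\phi\rangle^\ast X.
\]
For $\theta\colon[m]\to[n]$ we have $\ell\theta=(\theta\ast\theta)\ell$ and $g_\phi\theta=(\theta\ast\theta)g_{\phi\theta}$. Since $\D$ is a strict functor, this gives $\theta^\ast H(\phi,X)=H(\phi\theta,(\theta\ast\theta)^\ast X)$, and likewise on morphisms. Thus $H$ is a simplicial homotopy from $\langle\ell,\ell\rangle^\ast=\ell^\ast$ to $\langle\ell,r\rangle^\ast$.

To factor the latter map, define
\[
z\colon[2]\times\Ar[n]\to[1]\times\Ar([n]\ast[n]),\qquad
\begin{aligned}(0,i,j)&\mapsto(0,\ell i,\ell j),\\(1,i,j)&\mapsto(0,\ell j,\ell j),\\(2,i,j)&\mapsto(1,ri,rj).\end{aligned}
\]
This is monotone because $\ell i\leq\ell j\leq ri\leq rj$, and it is natural in $[n]$. For $X\in(\sub Y)_n$, the outer terms of $z^\ast X$ are $\ell^\ast X_0$ and $r^\ast X_1$, which lie in $\Sn\D$. The middle term is zero because $X_0$ vanishes at every $(\ell j,\ell j)$. By \eqref{eq:pointwise}, restriction along $z$ is therefore a simplicial map $z^\ast\colon\sub Y\to Z$. Finally, $z\circ(c\times\id)=\langle\ell,r\rangle$, so $c^\ast z^\ast=\langle\ell,r\rangle^\ast$.
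\end{proof}

\begin{remark}
For $n=1$, an object $X$ is an arrow $A\to B$ in $\mathbf S_3\D$. As $\phi$ runs through $0$, $\id$ and $1$, the homotopy produces
\[
A_{(0,1)}\to B_{(0,1)},\qquad A_{(0,1)}\to B_{(0,3)},\qquad A_{(0,1)}\to B_{(2,3)}.
\]
The last arrow factors through $A_{(1,1)}=0$. In general the intermediate zero must move with $j$: the constant choice $(\ell n,\ell n)$, made at the analogous point of \cite[\S5]{Col20}, does not commute strictly with the last face map.
\end{remark}

\begin{theorem}\label{thm:main}
For every left pointed derivator $\D$, the morphism
\[
(0^\ast,1^\ast)\colon\D^{[1]}\to\D\times\D
\]
induces a homotopy equivalence on K-theory. Consequently, both statements of the Main Result hold.
\end{theorem}

\begin{proof}
Consider the maps
\[
\sub Y\xrightarrow{\ z^\ast\ }Z\xrightarrow{\ c^\ast\ }Y\xrightarrow{\ (0^\ast,1^\ast)\ }i\Sdot\D\times i\Sdot\D.
\]
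The composite of the first two realizes to a homotopy equivalence, by Proposition~\ref{prop:homotopy} and Lemma~\ref{lem:subdivision}. The composite of the last two is $(0^\ast,2^\ast)$. This is an equivalence of groupoids in each degree $n$, by \eqref{eq:pointwise} and Lemma~\ref{lem:zero} with $K=\Ar[n]$, so it too realizes to a homotopy equivalence.

Thus $|c^\ast|$ has both a right and a left homotopy inverse. It is therefore a homotopy equivalence, and hence so is $|(0^\ast,1^\ast)|$. Taking loop spaces proves the first claim, and Theorem~\ref{thm:reduction} gives the second.
\end{proof}

\begin{thebibliography}{Wal85}

\bibitem[BK72]{BouKan72}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CN08]{CisNee08}
D.-C. Cisinski and A.~Neeman, \emph{Additivity for derivator K-theory}, Adv. Math. 217 (2008), 1381--1475.

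\bibitem[Col20]{Col20}
I.~Coley, \emph{The K-theory of left pointed derivators}, arXiv:2009.09063.

\bibitem[Col22]{Col22}
I.~Coley, \emph{The theory of half derivators}, Doc. Math. 27 (2022), 655--698.

\bibitem[Gar05]{Gar05}
G.~Garkusha, \emph{Systems of diagram categories and K-theory. II}, Math. Z. 249 (2005), 641--682.

\bibitem[Gar07]{Gar07}
G.~Garkusha, \emph{Systems of diagram categories and K-theory. I}, St. Petersburg Math. J. 18 (2007), 957--996.

\bibitem[GJ99]{GoeJar99}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[Gra11]{Gra11}
D.~R. Grayson, \emph{The additivity theorem in algebraic K-theory}, Doc. Math. 16 (2011), 457--464.

\bibitem[Gro13]{Gro13}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. 13 (2013), 313--374.

\bibitem[HLS24]{HLS24}
F.~Hebestreit, A.~Lachmann and W.~Steimle, \emph{The localisation theorem for the K-theory of stable $\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024); arXiv:2205.06104.

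\bibitem[Mal07]{Mal07}
G.~Maltsiniotis, \emph{La K-th\'eorie d'un d\'erivateur triangul\'e}, Contemp. Math. 431, Amer. Math. Soc., 2007, 341--368.

\bibitem[MR17]{MurRap17}
F.~Muro and G.~Raptis, \emph{K-theory of derivators revisited}, Ann. K-Theory 2 (2017), 303--340.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic K-theory. I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Tho79]{Tho79}
R.~W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

\bibitem[Wal85]{Wal85}
F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
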